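\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bJ}{\boldsymbol{J}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bXi}{\boldsymbol{\Xi}}
\newcommand{\vS}{\vec{S}}
\newcommand{\vX}{\vec{X}}
\newcommand{\vT}{\vec{T}}
\newcommand{\vu}{\vec{u}}
\newcommand{\vv}{\vec{v}}
\newcommand{\vm}{\vec{m}}
\newcommand{\ve}{\vec{e}}
\newcommand{\vxi}{\vec{\xi}}
\newcommand{\vd}{\vec{\delta}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tp}{^{\intercal}}
\newcommand{\eps}{\varepsilon}
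\begin{document}

\title{Learning and Unlearning without Spurious States:\\ Classification and memory at extensive load in symmetric Recurrent Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An ideal attractor network has the stored patterns as its only energy minima. Ventura proposed to reach this situation by combining Hebbian learning with Unlearning, but left open whether such a network exists at extensive load and whether training finds it. We treat both questions for $p\le\alpha N$ random patterns, at every load $\alpha<1$, with symmetric couplings and no self-interaction. First, we construct a network whose only fixed points are the patterns and their negatives. Second, we show that two hidden neurons suffice to combine the absence of spurious states with the correction of a linear number of adversarial errors, and with convergence from every initial state in $\cO(N\log N)$ expected updates. Third, we prove that a masked Learning and Unlearning rule stops by itself, after polynomially many steps, at a network free of spurious states. With the hidden neurons, the learned network also corrects a linear number of errors.
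\end{abstract}

\section{Introduction}
A recurrent network with symmetric couplings computes by descending an energy function, and it answers every input with a local minimum \cite{hopfield}. One would like these minima to be the stored patterns and nothing else. The Hebbian rule is far from this ideal, since it creates exponentially many \textit{spurious} minima \cite{gardner86,komlos,bruck}. Unlearning was introduced to weaken them \cite{hfp}.

Ventura \cite{ventura} proposed to remove them altogether. Given $p=\alpha N$ class prototypes, the couplings are moved along $\bW-\bC$, where $\bW$ is the Hebbian matrix and $\bC$ is the covariance of all local minima. If the iteration converges, the only attractors left are the prototypes and their negatives. That work does not show that the equation $\bC=\bW$ has a solution at extensive load, gives no convergence guarantee, and limits the exact implementation to $N\simeq25$. The two-phase version of the algorithm stabilizes the patterns up to $\alpha\simeq0.6$ in simulations and has to be stopped early \cite{ventura,benedetti}.

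The closest rigorous results concern the projection rule, which makes the patterns ground states for all $\alpha<1$ \cite{personnaz,kanter}. Odlyzko \cite{odlyzko} and Kahn, Koml\'os and Szemer\'edi \cite{kks} proved that there are then no other ground states; see also \cite{xie}. Spurious local minima of higher energy remain \cite{kanter}. Dreaming rules reach loads close to one \cite{fachechi,serricchio,stojnic}, but their analyses concern retrieval and do not exclude other minima. Spurious states have also been suppressed by self-interactions or asymmetric dilution \cite{athithan}, which change the class of networks. The problem of designing a network with exactly a prescribed set of stable states is raised again in \cite{neary}.

In this paper we keep the couplings symmetric and the diagonal null, and we prove three results for every $\alpha<1$. The equation $\bC=\bW$ has an explicit solution. With two hidden neurons, the absence of spurious states is compatible with basins of linear radius. Networks of both kinds are found by a Learning and Unlearning rule in polynomially many steps. To our knowledge, these are the first networks of this class proved to store an extensive number of random patterns with no spurious local minimum.

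The common mechanism is a field directed along one of the patterns, which plays the role of a \textit{default class}. The field is slightly too weak to destabilize the other patterns, and it is strong enough to destabilize the states that would otherwise be spurious. The idea of an attractor that collects unrecognized inputs is old \cite{shinomoto,buhmann}. What we add is an exact identity that controls all $2^N$ configurations at once.

The paper is organized as follows. Section~\ref{sec:rnn} defines the network, and Section~\ref{sec:geo} proves two estimates on the span of the patterns. Section~\ref{sec:class} solves the moment-matching equation. Section~\ref{sec:mem} adds error correction. Section~\ref{sec:learn} analyzes the learning rule, and the last Section lists open questions.

\section{\label{sec:rnn}Recurrent Neural Networks}
We consider $n$ neurons $X_i=\pm1$ and a real symmetric matrix $\bJ$ with $J_{ii}=0$. There are no external fields. The \textit{stability} of a neuron and the \textit{energy} are
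\begin{equation}
\Delta_i(\vX)=X_i\sum_jJ_{ij}X_j,\qquad E(\vX)=-\tfrac12\vX\tp\bJ\vX .
\end{equation}
Flipping neuron $i$ changes the energy by $2\Delta_i$. At each update one neuron is selected, and it flips if $\Delta_i<0$. The order is arbitrary, provided that every neuron is selected infinitely often. In \textit{random order} the selections are independent and uniform. Every trajectory ends at a \textit{fixed point}, where $\Delta_i\ge0$ for all $i$.

Throughout, $\alpha\in(0,1)$ is fixed, $2\le p\le\alpha N$, and the patterns $\vxi^1,\dots,\vxi^p$ are independent and uniform in $\{-1,+1\}^N$. We write
\begin{equation}
\cP=\{\pm\vxi^\mu\}_{\mu=1}^p,\qquad \vu=\vxi^1,\qquad \kappa=1-p/N ,
\end{equation}
and $d(\cdot,\cdot)$ for the Hamming distance. The matrix $\bQ$ is the orthogonal projector onto the complement of the span of the patterns, so the projection rule reads $J_{ij}=-Q_{ij}$ for $i\ne j$. The abbreviation w.h.p.\ means with probability tending to one as $N\to\infty$. The positive constants $c,c'$ and those implicit in $\cO(\cdot)$ do not depend on $N$ or $p$, and $N$ is taken large.

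\subsection*{Masks and margins}
Let $\cT$ be a set of \textit{target} configurations. Assign to every $\vX\notin\cT$ a nonempty set of neurons $I(\vX)$, called its \textit{mask}. We say that $\bJ$ has \textit{margin} $\gamma>0$ if
\begin{align}
\Delta_i(\vX)&\ge\gamma &&\text{for all } \vX\in\cT \text{ and all } i,\label{eq:m1}\\
\sum_{i\in I(\vX)}\Delta_i(\vX)&\le-\gamma|I(\vX)| &&\text{for all } \vX\notin\cT.\label{eq:m2}
\end{align}
The fixed points are then exactly the targets, whatever convention is used for vanishing fields. Once the masks are chosen, both conditions are linear in $\bJ$. This is what will make them learnable.

\section{\label{sec:geo}Geometry of the Patterns}
The first estimate describes $\bQ$ close to a pattern.

\begin{lemma}\label{lem:near}
For $0\le p\le\alpha N$, a fixed unit vector $\vv$ and $N^{-1/3}\le\eta\le1$,
\begin{equation}\label{eq:conc}
\Prob\big(|\vv\tp\bQ\vv-\kappa|>\eta\big)\le c'Ne^{-c\eta^2N},
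\end{equation}
where $c,c'$ depend only on $\alpha$. Hence for each fixed $\eta>0$ there is $\rho>0$ such that, w.h.p.,
\begin{equation}\label{eq:rip}
\big|\vd\tp\bQ\vd-\kappa|\vd|^2\big|\le\eta|\vd|^2
\end{equation}
for all $\vd\in\{0,\pm1\}^N$ with $|\vd|^2\le\rho N$. In particular $|Q_{ii}-\kappa|\le\eta$ for all $i$.
\end{lemma}

\begin{proof}
Let $\bQ_k$ be the projector associated with the first $k$ patterns. Put $\vec z_k=\bQ_{k-1}\vxi^k$ and $r_k=N-k+1\ge(1-\alpha)N$. Let $Y_k$ be the scalar product of $\vxi^k$ with the unit vector along $\bQ_{k-1}\vv$, or with $\ve_1$ if that vector vanishes. If $\vec z_k\neq0$, then $\bQ_k=\bQ_{k-1}-\vec z_k\vec z_k\tp/|\vec z_k|^2$. Hence, when no $\vec z_k$ vanishes,
\begin{equation}\label{eq:prod}
\vv\tp\bQ\vv=\prod_{k=1}^p\big(1-Y_k^2/|\vec z_k|^2\big).
\end{equation}
Let $t$ be a small constant multiple of $\eta$. Each of the following events fails with probability at most $c'Ne^{-ct^2N}$.

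(a) $\big||\vec z_k|^2-r_k\big|\le tr_k$ for all $k$. If this holds before step $k$, then $\bQ_{k-1}$ has rank $r_k$. The Hanson--Wright inequality \cite{hw}, applied to this projector, bounds the conditional probability of failure at step $k$ by $2e^{-ct^2r_k}$.

(b) $Y_k^2\le tr_k$ for all $k$. This is Hoeffding's inequality, conditionally on the earlier patterns.

(c) $|\sum_k(Y_k^2-1)/r_k|\le t$. Given the earlier patterns, $Y_k$ is subgaussian with second moment one. So the conditional expectation of $e^{s(Y_k^2-1)}$ is at most $e^{c's^2}$ for $|s|\le c$. Since $\sum_kr_k^{-2}=\cO(1/N)$, the exponential Markov inequality gives the bound.

On these events the logarithm of the $k$-th factor in Eq.~\ref{eq:prod} is $-(1+\cO(t))Y_k^2/r_k$. Moreover $\sum_k1/r_k=-\log\kappa+\cO(1/N)$. Thus $\log(\vv\tp\bQ\vv)=\log\kappa+\cO(t)$, which proves Eq.~\ref{eq:conc}. There are at most $(2e/\rho)^{\rho N}$ vectors $\vd$, and a union bound gives Eq.~\ref{eq:rip} for small $\rho$.
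\end{proof}

The second estimate describes $\bQ$ far from all patterns. It is a stable form of the results of \cite{odlyzko,kks}. The proof uses the splitting into nearly sparse and spread vectors of Rudelson and Vershynin \cite{rv}.

\begin{lemma}\label{lem:far}
For each $\rho>0$ there is $g>0$ such that, w.h.p., $\vS\tp\bQ\vS\ge gN$ for all $\vS\in\{\pm1\}^N$ with $d(\vS,\cP)>\rho N$.
\end{lemma}

\begin{proof}
Let $\bXi$ be the $N\times p$ matrix of the patterns, with rows $\vec x_i$. The extreme singular values of an $N\times\lfloor\alpha N\rfloor$ random sign matrix are $(1\pm\sqrt\alpha+o(1))\sqrt N$ w.h.p.\ \cite{baiyin}. So, with $R=2/(1-\sqrt\alpha)$, we may assume that
\begin{equation}\label{eq:sv}
\sqrt N|\vm|/R\le|\bXi\vm|\le2\sqrt N|\vm|\quad\text{for all }\vm\in\mathbb R^p.
\end{equation}
Put $\varphi(t)=\big||t|-1\big|$ and $\Phi(\vm)^2=\sum_i\varphi(\vec x_i\cdot\vm)^2$. Then $\Phi(\vm)$ is the Euclidean distance from $\bXi\vm$ to $\{\pm1\}^N$, and $\Phi$ is $2\sqrt N$-Lipschitz. Let $\cM$ be the set of $\vm$ with $|\vm|\le R$ at distance at least $\omega=\sqrt\rho/2$ from every $\pm\ve_\mu$. We claim that w.h.p.\ $\Phi\ge c\sqrt N$ on $\cM$.

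The claim implies the lemma. Write $\vS-\bQ\vS=\bXi\vm$, so that $|\vm|\le R$ and $\Phi(\vm)\le|\bQ\vS|$. If $|\bQ\vS|<\min(c,\sqrt\rho)\sqrt N$, then $\vm\notin\cM$. Hence some $\vxi\in\cP$ has $|\vS-\vxi|<2\sqrt{\rho N}$, which means $d(\vS,\vxi)<\rho N$.

\textit{One vector.} Let $|\vm|\le R$, with $\vm$ at distance at least $\omega/2$ from every $\pm\ve_\mu$. The variable $V=(\vec x_1\cdot\vm)^2-1$ satisfies
\begin{align*}
\Ex V^2&=(|\vm|^2-1)^2+2\Big(|\vm|^4-\sum_\mu m_\mu^4\Big)\\
&\ge(|\vm|^2-1)^2+2|\vm|^2\big(|\vm|^2-\|\vm\|_\infty^2\big).
\end{align*}
The last expression is small only if $|\vm|$ and $\|\vm\|_\infty$ are both close to one, that is, only if $\vm$ is close to some $\pm\ve_\mu$. So $\Ex V^2\ge c$. Khintchine's inequality gives $\Ex V^4\le c'$. Also $|V|\le\varphi(\varphi+2)$ with $\varphi=\varphi(\vec x_1\cdot\vm)$. By the Paley--Zygmund inequality there is $a\in(0,1)$, depending only on $\omega$ and $R$, with $\Prob(\varphi\ge a)\ge a$. The rows are independent, so Chernoff's bound gives
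\begin{equation}\label{eq:one}
\Prob\big(\Phi(\vm)<b\sqrt N\big)\le e^{-aN/8},\qquad b=\sqrt{a^3/2}.
\end{equation}

\textit{Nearly sparse vectors.} Let $s=\min(b/8,\omega/4)$ and $k=\lceil\zeta N\rceil$. The vectors of norm at most $R$ with at most $k$ nonzero entries have an $s$-net of size at most $\binom Nk(3R/s)^k$. Fix $\zeta>0$ so small that this is below $e^{aN/16}$. By Eq.~\ref{eq:one}, w.h.p.\ $\Phi\ge b\sqrt N$ at all net points that are at distance at least $\omega/2$ from every $\pm\ve_\mu$. For $\vm\in\cM$, let $\vm'$ be obtained by setting to zero the $k$ entries of largest modulus. If $|\vm'|\le s$, then $\vm$ is within $2s$ of one of those net points. Therefore $\Phi(\vm)\ge b\sqrt N/2$.

\textit{Spread vectors.} Suppose that $|\vm'|>s$, and note that $\|\vm'\|_\infty\le R/\sqrt k$. Condition on the entries of $\vec x_1$ at the $k$ removed positions. For fixed $t>0$, the Berry--Esseen theorem gives
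\[
\Prob\big(\varphi(\vec x_1\cdot\vm)\le t\big)\le\frac{4t}{s\sqrt{2\pi}}+\cO(N^{-1/2})\le\frac{2t}s .
\]
Put $\theta=(1-\alpha)/2$ and let $\nu>0$ be small. If $\Phi(\vm)\le3\nu\sqrt N$, then at least $(1-\theta)N$ rows have $\varphi\le3\nu/\sqrt\theta$. This has probability at most $2^N(c'\nu)^{(1-\theta)N}$, with $c'$ independent of $\nu$. The spread part of $\cM$ contains a $\nu$-net of itself of size at most $(3R/\nu)^{\alpha N}$. Since $1-\theta-\alpha=\theta>0$, the union bound tends to zero when $\nu$ is a small enough constant. Then $\Phi\ge\nu\sqrt N$ on the spread part, and the claim follows.
\end{proof}

If $\vxi\in\cP$ and $\vS=\vxi+2\vd$, then $\vS\tp\bQ\vS=4\vd\tp\bQ\vd$. Taking $\eta=(1-\alpha)/2$ in Lemma~\ref{lem:near} and then applying Lemma~\ref{lem:far}, we obtain w.h.p.
\begin{equation}\label{eq:gap}
Q_{ii}\ge\kappa/2\ \ \forall i,\qquad \vS\tp\bQ\vS\ge2\kappa\ \ \forall\vS\notin\cP .
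\end{equation}

\section{\label{sec:class}Classification}
In this Section $n=N$, exactly as in \cite{ventura}. Let
\begin{equation}
\bW=\frac1p\sum_\mu\vxi^\mu(\vxi^\mu)\tp ,
\end{equation}
and let $\bC$ be the average of $\vS\vS\tp$ over all fixed points. Suppose that $\bC=\bW$. Then $\operatorname{tr}(\bQ\bC)=0$, so by Eq.~\ref{eq:gap} all fixed points lie in $\cP$. Every pattern must occur among them, because the patterns are linearly independent. Thus, w.h.p., $\bC=\bW$ holds if and only if the set of fixed points is $\cP$.

\subsection*{A solution of the moment-matching equation}
We take $\cT=\cP$. For $\vS\notin\cP$, the mask $I(\vS)$ is the set of neurons on which $\vS$ differs from $u_NS_N\vu$. This is the copy of the default pattern that agrees with $\vS$ on neuron $N$. Define
\begin{equation}
\bA=\bQ+L(\bQ\ve_N)(\bQ\ve_N)\tp,\quad L=\frac{8N}{\kappa^2},\quad\gamma=\frac\kappa{2N},
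\end{equation}
and the symmetric couplings
\begin{equation}\label{eq:J1}
\begin{aligned}
J^*_{ij}&=-A_{ij}&&(i\ne j,\ \ i,j<N),\\
J^*_{iN}&=-A_{iN}+(A_{ii}-\gamma)u_iu_N&&(i<N).
\end{aligned}
\end{equation}
Neuron $N$ supplies the field along $\vu$. The rank-one term in $\bA$ keeps this neuron stable at the patterns.

\begin{theorem}\label{thm:class}
W.h.p.\ the matrix in Eq.~\ref{eq:J1} has margin $\gamma$ and Frobenius norm $\cO(N)$. Its fixed points are exactly the $2p$ vectors $\pm\vxi^\mu$, and it solves $\bC=\bW$.
\end{theorem}

\begin{proof}
Stabilities and masks are invariant under $\vS\to-\vS$, so we assume that $S_N=u_N$. For $i<N$,
\begin{equation}\label{eq:D1}
\Delta_i=A_{ii}-S_i(\bA\vS)_i+(A_{ii}-\gamma)u_iS_i .
\end{equation}

\textit{Other configurations.} Let $\vS\notin\cP$ and $I=I(\vS)$. On $I$ we have $u_iS_i=-1$, so the diagonal terms in Eq.~\ref{eq:D1} cancel. The restriction of $\vS$ to $I$ is $(\vS-\vu)/2$, and $\bA\vu=0$. This gives the key identity
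\begin{equation}\label{eq:key}
\sum_{i\in I}\Delta_i=\gamma|I|-\tfrac12\vS\tp\bA\vS .
\end{equation}
By Eq.~\ref{eq:gap}, $\frac12\vS\tp\bA\vS\ge\kappa\ge2\gamma|I|$. This proves Eq.~\ref{eq:m2}.

\textit{Patterns.} Let $\vS\in\cP$, so that $\bA\vS=0$. For $i<N$ the stability is $\gamma$ or $2A_{ii}-\gamma$, and both are at least $\gamma$. For the last neuron,
\begin{equation}\label{eq:hub}
\Delta_N=A_{NN}+\sum_{i<N}(Q_{ii}-\gamma+LQ_{iN}^2)u_iS_i ,
\end{equation}
where $A_{NN}\ge L\kappa^2/4=2N$. If $\vS=\vu$, all terms of the sum are nonnegative. For the other patterns we show that w.h.p.
\begin{equation}\label{eq:bal}
\Big|\sum_{i<N}Q_{iN}^2u_i\xi_i^\mu\Big|\le5N^{-1/8}\quad\text{for all }\mu\ge2 .
\end{equation}
Since $0\le Q_{ii}-\gamma\le1$, this yields $\Delta_N\ge2N-N-o(N)\ge\gamma$.

Fix $\mu\ge2$, and let $\bQ'$ be the projector associated with the patterns other than $\vxi^\mu$. Apply Eq.~\ref{eq:conc} with $\eta=N^{-1/4}$ to $\bQ$ and $\bQ'$, for the vectors $\ve_N$ and $(\ve_i\pm\ve_N)/\sqrt2$. Except with probability $\cO(N^2e^{-c\sqrt N})$, we get $|Q'_{iN}|\le\eta$ for all $i<N$. Because $\bQ'-\bQ$ is a projector, we also get
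\[
|(\bQ'-\bQ)\ve_N|^2=Q'_{NN}-Q_{NN}\le3\eta .
\]
By the Cauchy--Schwarz inequality, replacing $\bQ$ by $\bQ'$ changes the sum in Eq.~\ref{eq:bal} by at most $2\sqrt{3\eta}<4N^{-1/8}$. Now $\bQ'$ and $\vu$ are independent of $\vxi^\mu$, and $\sum_{i<N}(Q'_{iN})^4\le\eta^2$. By Hoeffding's inequality the new sum exceeds $N^{-1/8}$ in modulus with conditional probability at most $2\exp(-N^{1/4}/2)$. A union bound over $\mu$ proves Eq.~\ref{eq:bal}.

Finally, $\bA$ is positive semidefinite with trace at most $N+L$, which bounds $\|\bJ^*\|$ by $\cO(N)$.
\end{proof}

\subsection*{Limitations of the construction}
Every input is now sent to a class, but the margin is only of order $1/N$. The theorem does not guarantee that a corrupted pattern returns to its own class. The next Section supplies this property.

\section{\label{sec:mem}Associative Memory}
To correct a linear number of errors we weaken the field, so that the patterns keep a constant margin $\eps$. The identity in Eq.~\ref{eq:key} then excludes fixed points only beyond a distance of order $\eps N$ from $\cP$. Lemma~\ref{lem:near} excludes them only within a possibly much smaller distance. We cover the range in between with a switch, which raises the field above the margin when the overlap with $\vu$ becomes too large.

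\subsection*{A switch made of two hidden neurons}
Let $n=N+2$ and write $\vX=(\vS,\sigma_a,\sigma_b)$. The $N$ \textit{data} neurons carry the patterns. The \textit{hidden} neurons $a,b$ are \textit{at rest} when $\sigma_a=-\sigma_b$. We choose constants, depending only on $\alpha$, in the following order:
\begin{itemize}
\item $\rho_2\le1/8$ such that Eq.~\ref{eq:rip} holds with $\eta_2=(1-\alpha)/12$ for $|\vd|^2\le\rho_2N$;
\item $g$ from Lemma~\ref{lem:far} with $\rho=\rho_2$;
\item $\eps=\min\{g/6,(1-\alpha)/2\}$;
\item $\rho_1\le\rho_2$ such that Eq.~\ref{eq:rip} holds with $\eta_1=\eps/6$ for $|\vd|^2\le\rho_1N$.
\end{itemize}
Set $M_0=\rho_1N/4$, $K=\eps M_0$, $r=\lfloor K/8\rfloor$ and $r_0=\lfloor\eps r/10\rfloor$. All four are of order $N$. For distinct data neurons $i,j$ the couplings are
\begin{equation}\label{eq:J2}
J^*_{ij}=-Q_{ij},\ \ J^*_{ia}=\kappa u_i,\ \ J^*_{ib}=\eps u_i,\ \ J^*_{ab}=-K .
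\end{equation}
The targets are $\pm(\vu,1,1)$, together with all $(\vxi,\sigma,-\sigma)$ where $\vxi\in\cP\setminus\{\pm\vu\}$ and $\sigma=\pm1$. A configuration is \textit{captured} by a target if the two differ on at most $r_0$ data neurons and on no hidden neuron.

\begin{theorem}\label{thm:mem}
There is $\rho=\rho(\alpha)>0$ such that w.h.p.\ the network in Eq.~\ref{eq:J2} has the following properties.
\begin{enumerate}
\item Its fixed points are exactly the targets. In particular, every trajectory ends with the data neurons in $\cP$.
\item Start with the hidden neurons at rest and with $d(\vS,\vxi)\le\rho N$ for some $\vxi\in\cP$. Then the data neurons converge to $\vxi$, in every update order.
\item In random order, the expected number of updates needed to reach a fixed point is $\cO(N\log N)$, from every initial configuration.
\end{enumerate}
\end{theorem}

\begin{proof}
We work on the events of the two lemmas. By Hoeffding's inequality we may also assume that $|\vxi^\mu\cdot\vxi^\nu|\le K/4$ for $\mu\ne\nu$. Distinct elements of $\cP$ are then at distance greater than $N/4$. With $M=\vu\cdot\vS$ and $\tau=\kappa\sigma_a+\eps\sigma_b$, the stabilities are
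\begin{gather}
\Delta_i=Q_{ii}-S_i(\bQ\vS)_i+\tau u_iS_i,\label{eq:D2}\\
\Delta_a=\sigma_a(\kappa M-K\sigma_b),\quad\Delta_b=\sigma_b(\eps M-K\sigma_a).
\end{gather}
They are invariant under $\vX\to-\vX$.

\textit{Step 1: the targets.} At a target, Eq.~\ref{eq:D2} gives $\Delta_i\ge\eps/2$ for all data neurons. The hidden neurons satisfy
\begin{equation}\label{eq:hid}
\Delta_a,\Delta_b\ge K/2
\end{equation}
at every configuration that differs from a target on at most $r$ data neurons and on no hidden neuron. Indeed, near a target at rest we have $|M|\le K/4+2r\le K/2$. Near $(\vu,1,1)$ we have $M\ge N/2$, while $K\le\eps N/32$.

\textit{Step 2: the masks.} We prove Eq.~\ref{eq:m2} with $\gamma=\eps/2$. Assume that $\sigma_a=1$, and set $I(-\vX)=I(\vX)$. As in Eq.~\ref{eq:key}, the set $U=\{i:S_i\ne u_i\}$ satisfies
\begin{equation}\label{eq:key2}
\sum_{i\in U}\Delta_i=\sum_{i\in U}(Q_{ii}-\tau)-\tfrac12\vS\tp\bQ\vS .
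\end{equation}
A configuration that is not a target falls in one of four cases.

(A) $\sigma_b=1$ and $\vS\ne\vu$. The mask is $U$. Here $\tau=\kappa+\eps$, so Eq.~\ref{eq:key2} is at most $-\eps|U|/2$.

(B) $\sigma_b=-1$ and $|M|>2M_0$. If $M>0$, the mask is $\{b\}$ and $\Delta_b=K-\eps M\le-K$. If $M<0$, the mask is $\{a\}$ and $\Delta_a=K+\kappa M\le-K$.

(C) $\sigma_b=-1$, $|M|\le2M_0$ and $d(\vS,\cP)>\rho_2N$. The mask is $U$. Here $\tau=\kappa-\eps$, so Eq.~\ref{eq:key2} is at most $\frac76\eps N-\frac12gN\le-\eps N$.

(D) $\sigma_b=-1$, $|M|\le2M_0$, and $\vS=\vxi+2\vd$ with $\vxi\in\cP$ and $1\le d=|\vd|^2\le\rho_2N$. The mask is the support $D$ of $\vd$. We have $\vxi\ne\pm\vu$, since otherwise $|M|\ge3N/4$. Therefore
\[
|\vu\cdot\vd|=\tfrac12|M-\vu\cdot\vxi|\le2M_0=\rho_1N/2 .
\]
Since $S_i=\delta_i$ on $D$ and $\bQ\vS=2\bQ\vd$,
\begin{align*}
\sum_{i\in D}\Delta_i&=\sum_{i\in D}Q_{ii}-2\vd\tp\bQ\vd+\tau\,\vu\cdot\vd\\
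&\le(3\eta-\kappa)d+(\kappa-\eps)\,\vu\cdot\vd .
\end{align*}
If $d\le\rho_1N$, we take $\eta=\eta_1$ and use $\vu\cdot\vd\le d$, which gives the bound $-\eps d/2$. If $d>\rho_1N$, we take $\eta=\eta_2$ and use $\vu\cdot\vd\le d/2$, which gives $-\kappa d/4\le-\eps d/2$.

The network thus has margin $\eps/2$, and property 1 follows.

\textit{Step 3: the basins.} We use an energy barrier, in the manner of \cite{newman}. Up to a constant, $E=\frac12\vS\tp\bQ\vS-\tau M+K\sigma_a\sigma_b$. Keep the hidden neurons fixed, and let $\vS=\vxi+2\vd$ with $\vxi\in\cP$ and $d=|\vd|^2\le r$. The energy in excess of that at $\vxi$ is $\mathcal E=2\vd\tp\bQ\vd-2\tau\,\vu\cdot\vd$. We have
\begin{equation}\label{eq:bar}
\eps d\le\mathcal E\le5d
\end{equation}
in two situations: when the hidden neurons are at rest, and when $(\vxi,\sigma_a,\sigma_b)=\pm(\vu,1,1)$. The lower bound follows from Eq.~\ref{eq:rip} with $\eta_1$, using $|\tau|=\kappa-\eps$ in the first situation and $\tau\,\vu\cdot\vd\le0$ in the second. The upper bound uses $|\tau|\le3/2$.

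A captured configuration has $\mathcal E\le\eps r/2$. The energy never increases, and $d$ changes by at most one per update. By Eqs.~\ref{eq:hid} and~\ref{eq:bar}, the trajectory never reaches $d=r$ and its hidden neurons never flip. It ends at the only fixed point available, which is the capturing target.

Choose $\rho$ with $\rho N\le\eps r_0/5$. Property 2 follows at once for $\vxi\ne\pm\vu$. Suppose that $\vxi=\vu$; the case $-\vu$ is symmetric. While the hidden neurons are at rest, Eq.~\ref{eq:bar} keeps $d\le5\rho N/\eps\le r_0$. The fields on both hidden neurons are then positive. The one in state $-1$ eventually flips, and at that moment the configuration is captured by $(\vu,1,1)$.

\textit{Step 4: the time.} Put $\Gamma=\sum_i\max(0,-\Delta_i)$, the sum running over all $n$ neurons. A random update lowers the energy by $2\Gamma/n$ on average. If the configuration is not captured, each of the cases (A)--(D) gives $\Gamma\ge cN$. Since $|E|=\cO(N)$, capture takes $\cO(N)$ updates on average.

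From then on only cases (A) and (D) occur, until the target is reached. So $\Gamma\ge\eps d/2\ge\eps\mathcal E/10$, and the mean of $\mathcal E$ contracts by a factor $1-\eps/(5n)$ at each update. Away from the target $\mathcal E\ge\eps$. The probability of needing more than $t$ further updates is therefore at most $(5N/\eps)e^{-\eps t/(5n)}$. This proves property 3.
\end{proof}

One may also use two of the $N$ original neurons as the hidden ones. This gives a network of the same size as in \cite{ventura}, in which every fixed point agrees with an element of $\cP$ outside those two sites.

\section{\label{sec:learn}Learning and Unlearning}
The two constructions use the projector $\bQ$. We now show that Hebbian and anti-Hebbian steps reach the same sets of attractors without computing it. For a configuration $\vX$ and a set of neurons $I$, define the masked Hebbian matrix
\begin{equation}
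F_{ij}(\vX,I)=(\mathbf 1_{i\in I}+\mathbf 1_{j\in I})X_iX_j\quad(i\ne j),
\end{equation}
with null diagonal. Take the targets and masks of either Section~\ref{sec:class} or Section~\ref{sec:mem}. They involve only distances and overlaps with the patterns.

\subsection*{The training procedure}
\begin{itemize}
\item Initialize $J_{ij}=pW_{ij}$ between distinct data neurons, and set all other couplings to zero.
\item Apply the following steps, in any order, as long as one of them is possible.
\begin{enumerate}
\item \textit{Learning.} If $\vT$ is a target and $I=\{i:\Delta_i(\vT)\le0\}$ is nonempty, add $\bF(\vT,I)$ to $\bJ$.
\item \textit{Unlearning.} If $\vX$ is a fixed point and not a target, subtract $\bF(\vX,I(\vX))$ from $\bJ$.
\item \textit{Rehearsal} (only with hidden neurons). Follow a trajectory from a configuration $\vX$ captured by a target $\vT$. Stop when a hidden neuron $j$ is about to flip, or when the distance from $\vT$ reaches $r$, and call the current configuration $\vX'$. In the first case add $\bF(\vX',\{j\})$. In the second case add $\vX\vX\tp-\vX'\vX'{}\tp$. If neither event occurs, no step is made.
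\end{enumerate}
\end{itemize}
If the mask contained all neurons, step 2 would be the Unlearning rule of \cite{hfp}. With a mask made of the sites where a fixed point differs from a pattern, it is, up to ties, the training-with-noise update of \cite{gsw}. The idea of feeding that update with fixed points is due to Benedetti and Ventura \cite{bv}. The new ingredient is that a fixed point far from all patterns is compared with the default pattern.

\begin{theorem}\label{thm:learn}
W.h.p.\ the following holds for every choice of steps. Without hidden neurons, the procedure stops after $\cO(N^5)$ steps, at a network that solves $\bC=\bW$. With hidden neurons, it stops after $\cO(N^3)$ steps. The fixed points are then exactly the targets, and every captured configuration converges to its target in every update order.
\end{theorem}

\begin{proof}
We adapt the perceptron convergence argument \cite{novikoff}. Let $\bJ^*$ and $\gamma$ be the couplings and the margin found in Section~\ref{sec:class} or~\ref{sec:mem}, and use the Frobenius scalar product. We claim that each increment $\bG$ satisfies
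\begin{equation}\label{eq:inc}
\langle\bJ,\bG\rangle\le0,\quad\langle\bJ^*,\bG\rangle\ge\frac{\gamma}{8n}\|\bG\|^2,\quad\|\bG\|^2\ge n .
\end{equation}
For $\bF=\bF(\vX,I)$ we have
\[
\langle\bJ,\bF\rangle=2\sum_{i\in I}\Delta_i(\vX),\qquad n\le\|\bF\|^2\le4n|I| .
\]
So for the masked increments the claim follows from the condition that triggers the step, together with Eq.~\ref{eq:m1}, \ref{eq:m2} or~\ref{eq:hid}.

For $\bG=\vX\vX\tp-\vX'\vX'{}\tp$ we have $\langle\bJ,\bG\rangle=2E(\vX')-2E(\vX)\le0$, because the current dynamics leads from $\vX$ to $\vX'$. Eq.~\ref{eq:bar} gives $\langle\bJ^*,\bG\rangle\ge2(\eps r-5r_0)\ge2\gamma r$. With $k=d(\vX,\vX')\in[1,2r]$, we find $\|\bG\|^2=8k(n-k)$, which lies between $n$ and $16rn$. This proves the claim.

Put $\Lambda=8n/\gamma$. Expanding the square and using Eq.~\ref{eq:inc},
\[
\|\bJ+\bG-\Lambda\bJ^*\|^2\le\|\bJ-\Lambda\bJ^*\|^2-n .
\]
The number of steps is therefore at most
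\begin{equation}
B=\frac{2\|\bJ^{(0)}\|^2}{n}+\frac{128\,n\|\bJ^*\|^2}{\gamma^2},
\end{equation}
where $\bJ^{(0)}$ is the initial matrix. We have $\|\bJ^{(0)}\|\le N^2$, and $\|\bJ^*\|=\cO(N)$ in both settings. The margin is $\kappa/(2N)$ in the first setting and $\eps/2$ in the second, which gives the two bounds.

When no step is possible, all targets are strictly stable and there is no other fixed point. With hidden neurons, a trajectory from a captured configuration moreover stays within distance $r$ of its target with the hidden neurons unchanged. It must end at that target.
\end{proof}

\subsection*{Sampling instead of enumerating}
Theorem~\ref{thm:learn} counts changes of the couplings. Verifying that no step remains may require an exhaustive search, as does the computation of $\bC$ in \cite{ventura}. The bound $B$ also gives a guarantee in polynomial time, by a standard argument \cite{angluin}.

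Fix any distribution of inputs. Apply step 1 until all targets are stable. Then draw an input and relax it in random order. If the outcome is spurious, apply step 2 and return to step 1. Stop after $\ell$ consecutive inputs with no spurious outcome. At most $B+1$ networks are tested in this way. A network whose probability of a spurious outcome exceeds $\beta$ passes the test with probability at most $e^{-\beta\ell}$. Hence, except with probability $(B+1)e^{-\beta\ell}$, the final network stores all patterns and sends a fresh input to a spurious state with probability at most $\beta$.

The procedure uses at most $(B+1)\ell$ inputs. The couplings remain integers of modulus at most $N+2B$, so each relaxation involves polynomially many flips.

\section{Conclusions and Open Questions}
At every load below one, a quadratic energy can have the stored patterns and their negatives as its only local minima. Two hidden neurons add basins of linear radius, and Learning and Unlearning reach such landscapes with no need for early stopping.

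These statements have limits. Our rule uses masks and consults the patterns during training; we have not proved that the unmasked iteration along $\bW-\bC$ converges. An input is guaranteed to reach its closest class only within a radius $\rho N$, and we have made no attempt to optimize $\rho$. More distant inputs do reach a class, but it may be the default one.

\subsection*{Biology}
The network of Section~\ref{sec:mem} consists of a dense memory and two global units that detect a failure of recall. It would be interesting to know whether the masks, which currently require a teacher, can be produced by a signal of this kind within the network.

\subsection*{Computer Science}
The couplings in Eqs.~\ref{eq:J1} and~\ref{eq:J2} are computed in polynomial time by linear algebra. It remains open whether sampling attractors can remove every spurious state in polynomial time, rather than all but a small probability of them.

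\subsection*{Physics}
We do not know whether exact fixed points, linear basins and the absence of spurious minima can coexist at extensive load with no hidden neuron. Nor do we know whether all basins can have comparable volume. Finally, our constructions end at $\alpha=1$, where the projector $\bQ$ vanishes. Whether a symmetric network with null diagonal can remain free of spurious minima beyond this load is not settled by our arguments.

\end{document}
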